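\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}
\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newenvironment{proof}{\par\noindent\textbf{Proof}\hspace{1em}}{\qed\bigskip}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Nm}{\mathsf{N}}
\newcommand{\Tr}{\mathsf{T}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\oX}{\overline{X}}
\def\qed{{\hfill\hphantom{.}\nobreak\hfill$\Box$}}

\begin{document}

\title{Projective spaces over quadratic algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schillewaert and Van Maldeghem characterized the projective planes over quadratic 2-dimensional algebras by Mazzocca-Melone axioms. Over every field with more than two elements, we extend their theorem to projective spaces of any dimension, finite or infinite. Ovoids, tubes and hyperbolic quadrics may be mixed, half of the intersection axiom is dropped, and the tangent axiom is only imposed locally. Apart from cones, we obtain exactly the legal projections of Segre varieties and of the Veronese varieties of projective spaces over quadratic field extensions and over the dual numbers. We also treat ovoids and tubes of arbitrary finite dimension, which leads to projective Hjelmslev spaces over quadratic chain rings of length 2.
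\end{abstract}

\section{Introduction, Notation and Main Results}
\subsection{Mazzocca-Melone axioms and local Veronesean sets}

This paper extends the main theorem of \cite{SVM} from planes to projective spaces. We begin with the axioms and their history. Examples marking the limits of the results are collected in the final section.

Let $W$ be a vector space of any dimension over a commutative field $\K$. \emph{All dimensions are vector space dimensions}, so points, lines, planes and solids have dimension $1,2,3$ and $4$. A nonzero vector also stands for the point it spans.

An \emph{ovoid} of a space of dimension at least $3$ is a nonempty set of points, no three on a line, such that the tangent lines at each of its points fill a hyperplane. A \emph{tube} is a cone with nonzero vertex over an ovoid of a complement of that vertex, with the vertex removed. A \emph{hypo} is a hyperbolic quadric of a solid.

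Fix an integer $d\geq1$. Let $X$ be a set of points spanning $W$, and let $\Xi$ be a set of at least two $(d+2)$-dimensional subspaces, called \emph{members}. We assume that each $X(\xi):=X\cap\xi$ is an ovoid, a tube or (if $d=2$) a hypo of $\xi$, and we use these names for $\xi$ as well. The type may depend on $\xi$. We write $T_x\xi$ for the tangent hyperplane at $x\in X(\xi)$ and $Y_\xi$ for the vertex, which is $0$ for ovoids and hypos. The set $\oX(\xi)$ consists of $X(\xi)$ and the points of $Y_\xi$. Two points $x,y\in X$ are \emph{collinear}, written $x\perp y$, if they are equal or the line $xy$ lies in some $\oX(\xi)$. We call $(X,\Xi)$ a \emph{local Veronesean set} if the following hold.
\begin{itemize}
\item[(L1)] Every two points of $X$ lie in a member.
\item[(L2)] Distinct members satisfy $\xi_1\cap\xi_2\subseteq\oX(\xi_1)\cap\oX(\xi_2)$. (So non-collinear points $x,y$ lie in a unique member $[x,y]$.)
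\item[(L3)] For $x\in X$ and $\xi\in\Xi$, the spaces $T_x[x,y]$, with $y\in X(\xi)$ and $y\not\perp x$, span a space $T(x,\xi)$ of dimension at most $2d+1$.
\end{itemize}
We say that $X$ is a \emph{cone} if all members are tubes with the same vertex.

In \cite{SVM} one has $d=2$, and three more things are assumed. All members have the same type, two members never meet in just a vertex, and (L3) is replaced by the stronger global axiom
\begin{itemize}
\item[(V3*)] For $x\in X$, the span $T_x$ of all $T_x\xi$ with $x\in\xi\in\Xi$ has dimension at most $2d+1$.
\end{itemize}
Each of the last two assumptions excludes the Hjelmslev spaces other than planes.

Axioms of this kind go back to Mazzocca and Melone \cite{MM}. When all members are ovoids, both planes and higher-dimensional spaces have been characterized, see \cite{SVMh,SVMq,KSV,DKSV}. Under (V3*), split quadrics were treated in \cite{SVMs}, and arbitrary non-degenerate quadrics by De Schepper, Schillewaert and Van Maldeghem \cite{DSV}. For split quadrics, a tangent condition attached to a point and a line characterizes projections of Segre varieties and their relatives by way of the imbrex axiom \cite{Imb}. For tubes, the closest work is that of De Schepper and Van Maldeghem \cite{DV}. They allow any dimension, but require that the tubes have one type and that every two share a point of $X$, and so they obtain planes and cones over them. Planes over degenerate split algebras are studied in \cite{DS}. We know of no earlier characterization of this kind which covers Hjelmslev spaces beyond planes.

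\subsection{Spaces over some quadratic algebras}

Let $A$ be a $d$-dimensional unital alternative $\K$-algebra with a multiplicative quadratic form $\Nm$, $\Nm(1)=1$. Put $\Tr(a)=\Nm(a+1)-\Nm(a)-1$ and $\bar a=\Tr(a)-a$, and suppose $a\bar a=\Nm(a)$ for all $a$. Then $a\mapsto\bar a$ is an anti-automorphism. We call $A$ \emph{admissible} if $R=\{a:\Nm(a)=0\}$ is an ideal of dimension $0$ or $d/2$ with $R^2=0$. Elements outside $R$ are invertible, and comparing dimensions gives $rA=Ar=R$ for $0\neq r\in R$.

For $d=2$ the admissible algebras are the quadratic field extensions, separable or not, and the dual numbers. In general they are the quadratic alternative division algebras and the degenerate Cayley-Dickson doubles $\CD(B,0)$ of the associative ones \cite[Section 3]{DV}. We shall not need this list.

Let $A$ be admissible and associative, and let $M$ be a free right $A$-module of rank at least $3$. Its \emph{points}, \emph{lines} and \emph{planes} are its free submodules of rank $1,2$ and $3$. Choose a basis, and let $\nu(x)=xx^*$ be the Hermitian matrix $(x_i\bar x_j)$. The \emph{Veronese variety} $\cV(M)$ consists of the points $\nu(x)$ with $xA$ a point of $M$. Its members are the $\K$-spans of the images of the lines. For any admissible $A$, associative or not, the \emph{Veronese plane} $\cV_2(A)$ consists of the points $\nu(x_0,x_1,x_2)$ with some $x_i=1$.

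The algebra $\K\times\K$ is represented by the \emph{Segre varieties} $\cS(P,P')$. Here $P,P'$ are vector spaces of dimension at least $2$, not both $2$. The points are the pure tensors of $P\otimes P'$, and the members are the tensor products of two lines. We write $\cS_{k,\ell}$ if the dimensions are $k+1$ and $\ell+1$.

A \emph{legal projection} of one of these varieties is its image, with the images of its members, under a linear map that is injective on the sum of any two members.

\subsection{Main Results}

\textbf{Main Result 1.} \emph{Let $|\K|>2$ and $d=2$. The local Veronesean sets that are not cones are precisely the legal projections of
\begin{itemize}
\item the Segre varieties $\cS(P,P')$;
\item the varieties $\cV(M)$, with $M$ free of rank at least $3$ over a quadratic field extension of $\K$ or over the dual numbers over $\K$.
\end{itemize}
The dimensions and ranks may be infinite.}

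\textbf{Main Result 2.} \emph{Let $|\K|>2$ and $d\geq1$. Let $(X,\Xi)$ be a local Veronesean set without hypos, with $\dim Y_\xi\leq d/2$ for all $\xi$, and suppose that the intersection of some two members is a single point of $X$. Then there is an admissible algebra $A$ of dimension $d$ such that either $A$ is associative and $(X,\Xi)$ is a legal projection of $\cV(M)$ for a free $A$-module $M$, or $A$ is not associative and $X$ is projectively equivalent to $\cV_2(A)$.}

In particular, different types of members never occur together, and all ovoids and tubes come from quadrics. Main Result 2 uses (L3) only when $x$ is collinear with no point of $X(\xi)$, so Axiom (V3) of \cite{SVM} suffices there. Its case without tubes is known \cite{KSV,DKSV}, and is included because the proof is uniform. Section~\ref{further} shows that Main Result 1 fails for $|\K|=2$, and that for $d\geq3$ it is not enough to exclude cones.

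We treat sets containing a hypo in Section~\ref{segre}. In the other case we construct planes in Section~\ref{planes} and assemble them in Section~\ref{spaces}. Section~\ref{verify} checks the axioms for the varieties and specializes to (V3*). The quadrangle lemma (Lemma~\ref{quad}) and the idea of projecting from a member are taken from \cite{SVM,SVMs}.

Until Section~\ref{further} we assume $|\K|>2$.

\section{Some properties of singular lines}

Let $(X,\Xi)$ be a local Veronesean set. We use the following properties of a member $\xi$ freely. A line with three points in $\oX(\xi)$ lies in $\oX(\xi)$. For $p\in X(\xi)$, the points of $X$ in $T_p\xi$ are the points of $X(\xi)$ collinear with $p$. Each line of $\xi$ through $p$ and not in $T_p\xi$ contains exactly one further point of $X$.

Thus two distinct points of $X$ are collinear if and only if their line contains a third point of $X$. Such a line is called \emph{singular}. It is either \emph{full}, that is, contained in $X$, or \emph{punctured}, with exactly one point outside $X$, its \emph{hole}. The singular lines of a hypo are full, those of a tube are punctured with hole in the vertex, and an ovoid has none.

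\begin{lemma}\label{secant}
\begin{itemize}
\item[$(1)$] Let $a,b\in X$ be non-collinear. A line joining two points of $X$ and containing a point of $ab\setminus\{a,b\}$ lies in $[a,b]$. So does every non-degenerate conic in $X$ through $a$ and $b$.
\item[$(2)$] If $a,b\in X\setminus\xi$ are distinct and $ab$ meets the member $\xi$, then $a\perp b$ and the intersection point belongs to $\oX(\xi)$.
\end{itemize}
\end{lemma}
\begin{proof}
In (1), a point of $ab\setminus\{a,b\}$ is not in $\oX([a,b])$, so by (L2) it lies in no other member. Now use (L1), and note that a conic has at least four points. For (2), apply (L2) to $\xi$ and a member containing $a,b$.
\end{proof}

\begin{lemma}\label{quad}
\begin{itemize}
\item[$(1)$] If $a,b\in X$ are non-collinear, and a singular line through $a$ meets a singular line through $b$, possibly in a hole, then both lines lie in $[a,b]$.
\item[$(2)$] If $x\in X\setminus\xi$, then the points of $X(\xi)$ collinear with $x$ are pairwise collinear.
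\item[$(3)$] A point of $X$ collinear with two points of a singular line $L$ is collinear with all points of $L\cap X$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose points $a',b'\in X$, one on each line, distinct from $a$, $b$ and the intersection point. Then Lemma~\ref{secant}(1) applies to $a'b'$. This gives (1), and (2) follows. If the point $w$ in (3) were not collinear with $c\in L\cap X$, then $L\subseteq[w,c]$ by (1). But then $T_w[w,c]$ contains two points of $L$, hence $c$, a contradiction.
\end{proof}

\begin{lemma}\label{nomix}
No point of $X$ lies on both a full and a punctured line.
\end{lemma}
\begin{proof}
Otherwise some $x$ lies on a hypo $H$ and on a punctured line $J$ with hole $y$. Let $L$ be a generator of $H$ through $x$. No member contains the plane $\<L,J\>$. Take $a_0\in L$ and $b\in J\cap X$, both distinct from $x$. By Lemma~\ref{quad}(1) they are collinear, so $a_0b$ contains a third point $c\in X$. Put $a=yc\cap L$; then $a\neq x$. The same lemma, applied to $L$ and $a_0b$, gives $a\perp c$. So $ay$ is singular.

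The other generator through $x$ likewise contains a point $a'\neq x$ with $a'y$ singular. Then $[a,a']=H$ contains the punctured line $ay$, which is absurd.
\end{proof}

\section{Segrean sets}\label{segre}

In this section $d=2$, and we prove the following theorem.

\begin{theorem}\label{thsegre}
A local Veronesean set containing a hypo is a legal projection of a Segre variety.
\end{theorem}

Call a pair $(L,\xi)$ \emph{bad} if $L$ is a full line meeting the member $\xi$ in a single point $p$, and no point of $L\setminus\{p\}$ is collinear with a point of $X(\xi)\setminus\{p\}$. The main task is to exclude bad pairs. For hypos this amounts to deriving the imbrex axiom of \cite{Imb}.

Let $(L,\xi)$ be bad, and write $L=\<x_0,x_1\>$ with $x_0\in\xi$. Let $y\in X(\xi)$ with $y\not\perp x_0$. Then $y$ is collinear with no point of $L$. For $t=(t_0,t_1)\in\K^2\setminus\{0\}$ put $x_t=t_0x_0+t_1x_1$ and $\xi_t=[y,x_t]$. The indices $0$ and $1$ abbreviate $(1,0)$ and $(0,1)$, so $\xi_0=\xi$. Other symbols indexed by $t$ are also linear in $t$.

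\begin{lemma}\label{scroll}
Distinct points of $L$ give members $\xi_t$ meeting only in $y$. Every $(L,\xi_t)$ is bad, and some $\xi_t$ is a hypo. There are injective linear maps $\K^2\to T_y\xi_i$, $v\mapsto v_i$, and quadratic forms $Q_i$ on $\K^2$ $(i=0,1)$ without a common nontrivial zero, such that
\[a_t(v)=x_t+v_t+Q_t(v)y\qquad(v\in\K^2)\]
lists the points of $X(\xi_t)$ not collinear with $y$. If $t_1\neq0$, then $a_0(v)$ is the only point of $X(\xi)$ collinear with $a_t(v)$.
\end{lemma}
\begin{proof}
No $\xi_t$ is a tube, by Lemma~\ref{nomix}. None contains $L$, since $T_y\xi_t$ would meet $L$. Suppose distinct $\xi_t,\xi_{t'}$ share a line through $y$. It is full and contains a point $w\perp x_t$. By Lemma~\ref{quad}(2) and (3), $w$ is collinear with $x_{t'}$ and then with all of $L$. So $w\in[y,x_0]=\xi$ and $w\neq x_0$, contradicting badness. Hence $\xi_t\cap\xi_{t'}=y$.

Next, a point $z\in X(\xi_t)$ with $z\not\perp y$ is collinear with at most one point of any other $\xi_{t'}$. Otherwise it is collinear with a full line of $\xi_{t'}$. This line contains a point $w\perp y$, and $y\neq w\in[y,z]\cap\xi_{t'}$. It follows that all $(L,\xi_t)$ are bad.

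Apply (L3) to $y$ and a member containing $L$. It shows that the $5$-dimensional space $T=T_y\xi_0+T_y\xi_1$ contains every $T_y\xi_t$. So for $t_0t_1\neq0$, the space $T_y\xi_t/\K y$ is the graph of an isomorphism $T_y\xi_0/\K y\to T_y\xi_1/\K y$. Choose isomorphisms $v\mapsto v_i$ from $\K^2$ onto complements of $y$ in $T_y\xi_i$ with $v_0+v_1\in T_y\xi_{(1,1)}$. Define functions $Q_i$ by the condition $a_i(v)\in X$.

Let $t_0t_1\neq0$. Then $x_t+T_y\xi_t$ contains a point $z\in X$ congruent to $t_1a_1(v)$ modulo $\xi_0$. By Lemma~\ref{secant}(2), the vector $z-t_1a_1(v)\in t_0x_0+T_y\xi_0$ is a point of $X$ collinear with $a_1(v)$. For $t=(1,1)$ it equals $a_0(v)$. By the preceding uniqueness it equals $t_0a_0(v)$ for all $t$, so $z=a_t(v)$. This gives the description of $X(\xi_t)$ and the last assertion.

Fix $s\in\K\setminus\{0,1\}$. For each $u\neq0$ some $t$ solves the linear equation $Q_t(su)=sQ_t(u)$. Then $x_t,a_t(u),a_t(su)$ lie on a line, so $\xi_t$ is a hypo. One hypo accounts for only two of the at least four directions $u$, so at least two of the $\xi_t$ are hypos. For these, and hence for all $t$, the function $Q_t$ is a polynomial of degree at most $2$ vanishing at $0$. Absorbing linear terms into the $v_i$, we make the $Q_t$ quadratic forms.

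If $Q_0(u)=Q_1(u)=0$ with $u\neq0$, then $u$ lies in the radical of some $Q_t$. The singular lines $\<a_t(v),u_t\>$ then give at least three generators of $\xi_t$ through $u_t$, which is impossible.
\end{proof}

Note that the lines $L(v)=\<a_0(v),a_1(v)\>$ are full, and that $x_t\perp a_t(v)$ if and only if $Q_t(v)=0$.

\begin{prop}\label{nobad}
There are no bad pairs.
\end{prop}
\begin{proof}
Otherwise Lemma~\ref{scroll} gives a bad pair $(L,\xi)$ with $\xi$ a hypo. Put $p=x_0$ and $x=x_1$. We let $y$ vary over $\Omega=\{y\in X(\xi):y\not\perp p\}$. Let $\rho:W\to W/\xi$ be the projection, $o=\rho(x)$, and $\alpha_y=\rho([x,y])$, a plane through $o$.

Let $L_1,L_2$ be the generators of $\xi$ through $p$. By Lemma~\ref{quad}(1) there is a hypo $H_i$ containing $L$ and $L_i$. Let $J_i\neq L$ be its other generator through $x$. Then $m_i=\rho(J_i)$ is a line through $o$. The space $T(x,\xi)$ contains $T_xH_i$, and hence $p$. So by (L3), \emph{the lines $m_1,m_2$ and all planes $\alpha_y$ lie in a space of dimension at most $4$}.

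We have $m_1\neq m_2$. Otherwise the plane $\<J_1,J_2\>$ meets $\xi$ in a point $r$. By Lemma~\ref{secant}(2), $r$ belongs to $X$ and is collinear with every point of $J_1\setminus\{x\}$, hence also with $x$. So $r=p$, but $x$ is the only point of $J_1$ collinear with $p$.

Call the points $\rho(a_1(v))$ \emph{affine for $y$}. They form the complement of a line in $\alpha_y$. By Lemmas~\ref{secant}(2) and~\ref{scroll}, the preimage of such a point in $X\setminus\xi$ is $L(v)\setminus\{a_0(v)\}$. So its \emph{foot} $a_0(v)$ does not depend on $y$. Only $o$ has foot $p$.

\textbf{Step 1: no $\alpha_y$ contains $m_i$.} Otherwise some $w\in J_i\setminus\{x\}$ lies on a line $L(u)$ with $u\neq0$. Since $w$ is collinear with a point of $L_i$, that point is $a_0(u)$. So $Q_0(u)=0$ and $L(u)\subseteq H_i$. Then $x$ and $a_1(u)$ lie in the distinct members $H_i$ and $[x,y]$, so they are collinear. Hence also $Q_1(u)=0$, a contradiction.

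A plane $\pi$ of $\xi$ through $p$ and $y$ has the form $\<p,u_0,y\>$. Put $g(\pi,y)=\rho(\<x,u_1\>)$. For fixed $y$, this is a bijection from these planes onto the lines of $\alpha_y$ through $o$. The affine points of $g(\pi,y)$ have their feet in $\pi$.

\textbf{Step 2: $g(\pi,y)$ does not depend on $y\in\pi\cap\Omega$.} Put $c_i=Q_i(u)$. Any other point of $\pi\cap\Omega$ is $y'=c_0x_0+ku_0+k^2y$ with $k\neq0$. We first show $g(\pi,y)\subseteq\alpha_{y'}$.

If $c_1=0$, then $c_0\neq0$ and $y'$ is the point $a_0(su)$ with $s=k/c_0$. The point $a_1(su)$ is collinear with $x$ and $y'$, so it lies in $[x,y']$, as required. If $c_1\neq0$, consider the non-degenerate conic parametrized by
\begin{align*}
\gamma(s)&=c_1s\,a_0(su)+(k-c_0s)\,a_1(su)\\
&=kx_1+s(c_1x_0-c_0x_1+ku_1)+s^2(c_1u_0-c_0u_1+kc_1y).
\end{align*}
For $s\in\K$ we have $\gamma(s)\in L(su)\subseteq X$. For $t=(c_1,-c_0)$ we have $Q_t(u)=0$, so $\xi_t$ is a hypo, and its generator $\<u_t,y\>$ contains $\gamma(\infty)$. Thus the conic lies in $X$. It contains $x$ for $s=0$ and $y'$ for $s=k/c_0\in\K\cup\{\infty\}$, so it lies in $[x,y']$. Its projection spans $g(\pi,y)$.

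Hence $g(\pi,y)=g(\pi',y')$ for some $\pi'$. This line has at least four points, so it contains a point other than $o$ which is affine for both $y$ and $y'$. Its foot $f$ lies in $\pi\cap\pi'$ and differs from $p$ and $y'$. Therefore $\pi=\<p,y',f\>=\pi'$. We now write $g(\pi)$.

\textbf{Step 3.} Fix $y\in\Omega$, and a plane $\pi$ of $\xi$ through $p,y$ containing neither $L_1$ nor $L_2$. The line $\tau=\pi\cap T_p\xi$ meets $X$ only in $p$. Take $y'\in\Omega\setminus\pi$ and put $\pi'=\<\tau,y'\>$. Then $g(\pi)\neq g(\pi')$, since otherwise we would find, as above, a foot in $\tau\setminus\{p\}$.

By Step 1 and the dimension bound, the plane $\<g(\pi),m_i\>$ meets $\alpha_{y'}$ in a line $g(\pi_i)$, with $y'\in\pi_i$. If $\pi\cap\pi_i\neq\tau$, this line contains some $y''\in\Omega$. Then $\alpha_{y''}$ contains the distinct lines $g(\pi)$ and $g(\pi_i)$, hence $m_i$, contrary to Step 1. So $\pi_1=\pi_2=\pi'$, and $\<g(\pi),g(\pi')\>=\<m_1,m_2\>$. As there are at least two choices for $\pi$, we get $\alpha_y=\<m_1,m_2\>$. This again contradicts Step 1.
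\end{proof}

We can now prove Theorem~\ref{thsegre}. Let a full line $L$ meet a member $\xi$ in a single point $p$. By Proposition~\ref{nobad} and Lemmas~\ref{quad} and~\ref{nomix}, $\xi$ contains a full line through $p$ all of whose points are collinear with all points of $L$. We call two such lines through $p$ \emph{related}. In particular, every member meeting a hypo is a hypo, so by (L1) all members are hypos.

Two unrelated lines through $p$ are generators of a hypo. Any third singular line through $p$ is related to one of them, and by Lemma~\ref{quad}(2) to only one. So being related is an equivalence relation with two classes. By Lemma~\ref{quad}(3) the union of a class is a subspace, which we call a \emph{leaf at $p$}. Points other than $p$ in different leaves at $p$ are not collinear.

Fix $p$, with leaves $P=\K p\oplus P_0$ and $P'=\K p\oplus P_0'$. For nonzero $a\in P_0$ and $b\in P_0'$ there is a unique vector $\psi(a,b)$ such that $X([a,b])$ consists of the points
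\[\lambda\lambda'p+\mu\lambda'a+\lambda\mu'b+\mu\mu'\psi(a,b).\]
Put $\psi(a,0)=\psi(0,b)=0$. Then $\psi$ is homogeneous in each variable. For $b\neq0$, let $S$ and $S'$ be the leaves at $b$ and at $p+b$ that do not contain the line $pb$. Then $\psi(a,b)\in S$ and $a+\psi(a,b)\in S'$. Moreover $S\cap S'=0$, because $b$ is the only point of $S$ collinear with $p+b$. Since $\psi(a+a',b)-\psi(a,b)-\psi(a',b)$ lies in $S\cap S'$, the map $\psi$ is linear in $a$, and likewise in $b$.

We obtain a linear map $\varphi:P\otimes P'\to W$ sending $p\otimes p$, $a\otimes p$, $p\otimes b$, $a\otimes b$ to $p,a,b,\psi(a,b)$. It matches the members of $\cS(P,P')$ through $p\otimes p$ isomorphically with the members through $p$. On both sides these members cover the point set and overlap only in the leaves. So $\varphi$ is bijective on points.

The spaces $\varphi(P\otimes b)$ and $\varphi(a\otimes P')$, for nonzero $a\in P$ and $b\in P'$, lie in different leaves at $\varphi(a\otimes b)$. Indeed, they contain the two generators at that point of a member through $p$. Hence $\varphi$ preserves non-collinearity. By Lemma~\ref{quad}(1) it maps each member into a member, and isomorphically so because it is injective on points. Every member of $\Xi$ arises, as it contains two non-collinear points. Finally, by (L2) the images of two members only share points of $X$, so $\varphi$ is injective on their sum. Theorem~\ref{thsegre} is proved.

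\section{Planes in Hermitian and Hjelmslevian sets}\label{planes}

In this section and the next we assume the hypotheses of Main Result 2. For $x\in X$, let $Y_x$ consist of $0$ and the vectors representing holes of singular lines through $x$.

\begin{lemma}\label{classes}
Collinearity is an equivalence relation. The set $Y_x$ is a subspace depending only on the class of $x$, and this class is $x+Y_x$. If $x\not\perp z$, then $Y_x\cap Y_z=Y_{[x,z]}$. Distinct members $\xi,\eta$ through $x\in X$ meet in $\K x+(Y_\xi\cap Y_\eta)$.
\end{lemma}
\begin{proof}
Collinearity is transitive inside each member, hence everywhere by Lemma~\ref{quad}(1). Let $C$ be the part of the class of $x$ in a plane spanned by two singular lines through $x$. Each $b\in C$ lies on at least three singular lines $J,J',J''$ of this plane, obtained by joining $b$ to the points of a singular line missing $b$.

Suppose a line $\ell$ of the plane meets $C$ only in $b$. Let $r$ be the hole of $J$, and $c\in C\cap J'\setminus\{b\}$. The line $rc$ has two points outside $C$, namely $r$ and $rc\cap\ell$, so it meets $C$ only in $c$. Two choices of $c$ now give two holes on $J''$, a contradiction.

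So every line of the plane meeting $C$ is singular. Therefore the line joining two holes misses $C$, and $C$ is its complement. This proves the assertions on $Y_x$. The remaining ones follow from Lemma~\ref{quad}(1) and (L2).
\end{proof}

A point of $X$ is \emph{near} a set if it is collinear with a point of $X$ in that set. If $e\in X$ is not near $S$, let $e*S$ be the union of the sets $X([e,p])$, $p\in S\cap X$. A set $S\subseteq X$ is \emph{closed} if any two distinct points of $S$ lie in a member $\xi$ with $X(\xi)\subseteq S$.

If $\Xi$ contains no tubes, put $F(\xi)=X\setminus\xi$. Otherwise we define $F(\xi)$ for tubes $\xi$ only, by
\[F(\xi)=\{z\in X:Y_z\cap Y_\xi=0\}.\]
Fix $\xi$ with $F(\xi)\neq\emptyset$, and let $\rho:W\to W/\xi$ be the projection.

\begin{lemma}\label{far}
Let $z\in F(\xi)$, and let $p,p'\in X(\xi)$ be non-collinear.
\begin{itemize}
\item[$(1)$] The point $z$ is not near $\xi$, and no other point of $X\setminus\xi$ has the same projection.
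\item[$(2)$] $[z,p]\cap\xi=p$ and $[z,p]\cap[z,p']=z$.
\item[$(3)$] The points of $X([z,p])$ not collinear with $p$ belong to $F(\xi)$, and $p'$ is not near $[z,p]$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (1) follows from $Y_\xi\subseteq Y_p$ and Lemma~\ref{secant}(2), and (2) from Lemma~\ref{classes}. For a point $z'$ as in (3) we have $Y_{z'}\cap Y_\xi\subseteq Y_{z'}\cap Y_p\subseteq Y_z$, so $z'\in F(\xi)$. In particular $z'\not\perp p'$. The other points of $X([z,p])$ are collinear with $p$, hence not with $p'$.
\end{proof}

Fix a vector $e\in F(\xi)$, and put $V_p=T_e[e,p]\cap T_p[e,p]$ for $p\in X(\xi)$.

\begin{lemma}\label{chart}
The space $V=V_p\oplus V_{p'}$ is the same for all non-collinear $p,p'\in X(\xi)$, and the sum $\K e\oplus V\oplus\xi$ is direct. There is a quadratic map $q:V\to\xi$, with polar map $\beta$, such that $\sigma(v)=e+v+q(v)$ has the following properties for all $u\in V$ and $p\in X(\xi)$.
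\begin{itemize}
\item[$(1)$] $\sigma(u)\in F(\xi)$, and $\sigma(u+V_p)$ is the set of points of $X([\sigma(u),p])$ not collinear with $p$.
\item[$(2)$] $q(V_p)\subseteq\K p$ and $\beta(V,V_p)\subseteq T_p\xi$.
\item[$(3)$] The vertex of $[\sigma(u),p]$ is $\{v+\beta(u,v):v\in V_p,\ q(v)=0\}$.
\end{itemize}
\end{lemma}
\begin{proof}
For $z\in F(\xi)$, the space $\Theta_p(z)=T_p\xi+T_p[z,p]$ has dimension $2d+1$. The map $\rho$ takes the points of $X([z,p])$ not collinear with $p$ bijectively to the affine space $\rho(z)+\rho(\Theta_p(z))$. If $p\not\perp p'$ and $z'\in X([z,p'])$ with $z'\not\perp p'$, then (L3) gives
\begin{equation}\label{parallel}
\Theta_p(z)=T(p,[z,p'])=\Theta_p(z').
\end{equation}

Put $U_p=\rho(\Theta_p(e))$. If $p\not\perp p'$, then $\rho([e,p])$ and $\rho([e,p'])$ meet only in $\rho(e)$. Indeed, a common line through $\rho(e)$ would contain a second point of both affine spaces, contradicting Lemma~\ref{far}. So the sum $\K\rho(e)\oplus U_p\oplus U_{p'}$ is direct. By (L3) it equals $\rho(T(e,\xi))$, which contains $U_r$ for all $r\in X(\xi)$.

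Choose pairwise non-collinear $p_1,p_2,p_3\in X(\xi)$, and put $U=U_{p_1}\oplus U_{p_2}$. Let $u\in U$. Move from $e$ to a suitable point $z'$ of $[e,p_1]$, and then inside $[z',p_2]$. By (\ref{parallel}) we can reach a vector $\sigma(u)\in F(\xi)$ with projection $\rho(e)+u$, and it is unique by Lemma~\ref{far}(1). Moreover $\Theta_p(\sigma(u))=\Theta_p(e)$ if $p\not\perp p_1,p_2$. For such $p$ we get $\rho(e)+u\notin U_p$ for all $u$, so $U_p\subseteq U$.

In particular, any two of $p_1,p_2,p_3$ give the same $U$ and $\sigma$. Every $p$ is non-collinear with two of them, so $U_p\subseteq U$ and $\Theta_p(\sigma(u))=\Theta_p(e)$ for all $p$. This proves (1) with $U_p$ in place of $V_p$.

Modulo $\K p$, the map $\sigma$ is affine on each coset of $U_p$, because the kernel of $\rho$ on $[\sigma(u),p]$ is $\K p$. So modulo $\<p_i,p_j\>$ it is affine in each variable of $U_{p_i}\oplus U_{p_j}$, and hence polynomial of degree at most $2$. The three spaces $\<p_i,p_j\>$ have zero intersection. Therefore $\sigma=e+\lambda+q$ with $\lambda$ linear and $q$ quadratic. As $|\K|>2$, we get $\rho\lambda=\mathrm{id}$, $\rho q=0$ and $q(U_p)\subseteq\K p$. Identify $U$ with $V=\lambda(U)$.

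For $0\neq v\in U_p$ we have $\sigma(u+v)=\sigma(u)+v+\beta(u,v)+q(v)$. The points $\sigma(u)$ and $\sigma(u+v)$ are collinear exactly when their line contains some $\sigma(u+sv)$ with $s\neq0,1$. This means $q(v)=0$, and the hole is then $v+\beta(u,v)$. In any case $v+\beta(u,v)$ lies in $[\sigma(u),p]$ and projects into $U_p$, so it lies in $T_p[\sigma(u),p]\subseteq\Theta_p(e)$. Taking $u=0$ gives $\Theta_p(e)=\lambda(U_p)\oplus T_p\xi$, and then $\beta(u,v)\in T_p\xi$ for all $u$.

It remains to see that $v\in T_e[e,p]$, for then $\lambda(U_p)=V_p$. This is clear if $q(v)=0$. Otherwise, every line of $\<e,v,p\>$ through $e$ other than $\<e,v\>$ contains $p$ or some $\sigma(sv)\not\perp e$. So $\<e,v\>$ is the tangent line.
\end{proof}

Fix non-collinear $p_1,p_2\in X(\xi)$, and put $V_i=V_{p_i}$ and $E=T_{p_1}\xi\cap T_{p_2}\xi$. The zeros of $q$ in $V_i$ form the proper subspace $Y_{[e,p_i]}$. Choose any $a_0\in V_1$ and $b_0\in V_2$ outside these subspaces, and normalize $p_1=q(a_0)$, $p_2=q(b_0)$.

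\begin{prop}\label{algebra}
One can identify $V_1,V_2$ and $E$ with an admissible algebra $A$ so that $a_0=b_0=1$, $Y_\xi=R\subseteq E$, and
\[q(a,b)=\Nm(a)p_1+b\bar a+\Nm(b)p_2.\]
The spaces $V_p$ are the $\{(a,ca):a\in A\}$ and the $\{(\bar cb,b):b\in A\}$, for $c\in A$, and they cover $V$. The set $e*\xi$ is projectively equivalent to $\cV_2(A)$ and spans a space of dimension $3d+3$.
\end{prop}
\begin{proof}
By Lemma~\ref{chart}(2), $q(a,b)=N_1(a)p_1+\beta(a,b)+N_2(b)p_2$ with $\beta(a,b)\in E$. The points of $X(\xi)$ not collinear with $p_2$ are $p(c)=p_1+c+n(c)p_2$, $c\in E$, for some function $n$. The space $V_{p(c)}$ is the graph of a linear map $\mu_c:V_1\to V_2$, and $q(V_{p(c)})\subseteq\K p(c)$ reads
\begin{equation}\label{comp}
\beta(a,\mu_ca)=N_1(a)c,\qquad N_2(\mu_ca)=N_1(a)n(c).
\end{equation}
If $N_1(a)\neq0$, then $\beta(a,\cdot):V_2\to E$ is onto, hence bijective, so $\mu_ca$ is linear in $c$. Such $a$ span $V_1$, so $\mu_ca$ is bilinear.

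Identify $V_2$ with $E$ by $\beta(a_0,\cdot)$. Then $\mu_ca_0=c$ and $n=N_2$. As $n(b_0)=1$, we have $p(b_0)\not\perp p_1$, so $\mu_{b_0}$ is bijective. Use it to identify $V_1$ with $V_2$. Now $ca:=\mu_ca$ defines an algebra $A$ with identity $a_0=b_0$, and $\Nm:=N_1=N_2$ is multiplicative by (\ref{comp}).

Polarizing the first equation of (\ref{comp}) at $1$ gives $\beta(a,c)=c\bar a$, and hence $(ca)\bar a=\Nm(a)c$. So $a\bar a=\Nm(a)$ and $A$ is right alternative. Similarly, a point of $X(\xi)$ not collinear with $p_1$ is $p'(c)=n'(c)p_1+c+p_2$, with $V_{p'(c)}=\{(\mu'b,b)\}$ and $b\,\overline{\mu'b}=\Nm(b)c$. Evaluating and polarizing at $1$ gives $\overline{\mu'b}=\bar bc$. So $b(\bar bc)=\Nm(b)c$, and $A$ is left alternative. Also $\mu'b=\bar cb$ and $n'=\Nm$.

The set $R=\{\Nm=0\}$ is a subspace by Lemma~\ref{chart}(3), and an ideal by multiplicativity. In $E$ it equals $Y_\xi$, because $p(c)\perp p_1$ exactly when $\Nm(c)=0$. Since $X(\xi)$ is invariant under adding vectors of $Y_\xi$, we have $\Nm(a+r)=\Nm(a)$, and so $\bar r=-r$, for $r\in R$.

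For $r,r'\in R$, the vectors $(r,0)$ and $(0,r')$ lie in $Y_e$, so $e+(r,r')\in X$. By Lemma~\ref{far}(1) this point is $\sigma(r,r')$. So $r'\bar r=0$, that is, $R^2=0$. If $0\neq r\in R$, then $a\mapsto ra$ has kernel $R$ and image in $R$, so $\dim R\geq d/2$. Our hypothesis on vertices gives equality. Thus $A$ is admissible.

A pair $(a,b)$ with an invertible entry, or with $a=0$, lies in some $V_p$. For the other pairs, $b\in R=Aa$. So the $V_p$ cover $V$. Finally, identify $\K e\oplus V\oplus\xi$ with the Hermitian $3\times3$ matrices so that $\sigma(a,b)=\nu(1,a,b)$. The remaining points of $e*\xi$ form the sets $p+Y_{[e,p]}$. They are the $\nu(r,1,c)$ and $\nu(r,\bar c,1)$ with $r\in R$. For invertible $r$ these two expressions are multiples of points of $\sigma(V_{p(c)})$ and $\sigma(V_{p'(c)})$. Hence $e*\xi=\cV_2(A)$.
\end{proof}

\begin{lemma}\label{closed}
We have $e*\xi=z*\xi=p_1*[e,p_2]$ for all $z\in\sigma(V)$, and $e*\xi$ is closed.
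\end{lemma}
\begin{proof}
The set $z*\xi$ is the union of $\sigma(V)$ and the sets $p+Y_\xi+Y_{[z,p]}$, $p\in X(\xi)$. Since $\beta(V,R\times R)\subseteq Y_\xi$, Lemma~\ref{chart}(3) shows that this does not depend on $z$.

We have $p_1\in F([e,p_2])$; let $\sigma'$ and $V'$ be the corresponding data. Let $x\in X([p_1,w])$ with $w\in X([e,p_2])$. If $w\not\perp p_2$, then $x\in w*\xi=e*\xi$. If $x\perp w\perp p_2$, then $x\in p_2+Y_{[e,p_2]}+Y_\xi\subseteq e*\xi$. Otherwise $x\in\sigma'(V')$. Since cosets of $V'_e$ and $V'_{p_2}$ always meet, $[x,e]$ then meets $[p_1,p_2]=\xi$ in a point of $X$, and again $x\in e*\xi$. By symmetry, $p_1*[e,p_2]=e*\xi$.

Each point of $\sigma(V)$ is thus joined to all points of $e*\xi$ by members inside $e*\xi$. Any other point $x$ of $e*\xi$ is near $\xi$. Choosing $p_1\perp x$, we see from Lemma~\ref{far}(3) that $x$ is not near $[e,p_2]$. So $x\in\sigma'(V')$, and the same conclusion holds.
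\end{proof}

The next lemma shows that $X$ cannot behave like a cone in some places and like a Hjelmslev plane in others.

\begin{lemma}\label{nocone}
If $F(\xi)\neq\emptyset$, then every point of $X$ not near $\xi$ belongs to $F(\xi)$.
\end{lemma}
\begin{proof}
We may assume that $\xi$ is a tube. Put $\delta=d/2$. Suppose $z$ is not near $\xi$ and $0\neq y\in Y_z\cap Y_\xi$. Then $z$ is not near $e*\xi$, since each point of that set is near $\xi$ or in $F(\xi)$.

Write $Z=(R\times R)\oplus Y_\xi$ as $R^3$. For $w=\sigma(a,b)$, the vertices of the members $[w,p]$, $p\in X(\xi)$, span the $2\delta$-dimensional space
\[Z_w=\{(r_1,r_2,b\bar r_1+r_2\bar a):r_1,r_2\in R\}\subseteq Y_w.\]
The vertices of the three sides of the triangle $w,p_1,p_2$ span $Z$.

We first find $b$ such that the vertex $\{(r,0,b\bar r):r\in R\}$ of $\xi'=[\sigma(0,b),p_1]$ meets $Y_z$ trivially. The space $D=Y_z\cap(R\times0\times R)$ lies in $Y_z\cap Y_{p_1}$, so $\dim D\leq\delta$. A point $(r,0,r')$ of $D$ lies in such a vertex only if $r\neq0$. Then $b\in A/R\cong\K^\delta$ is the unique solution of $b\bar r=r'$, and is a rational function of the point. If $\K$ is finite, $D$ has fewer than $|\K|^\delta$ points. If $\K$ is infinite, $\delta$ rational functions of at most $\delta-1$ variables satisfy a nonzero polynomial relation. In both cases some $b$ does not occur, as required.

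Let $w\in X(\xi')$ with $w\not\perp p_1$. Then $w\in F(\eta)$ for the tube $\eta=[z,p_1]$. Both $\xi$ and $\eta$ contain $p_1$ and $p_1+y$. In the coordinates of Proposition~\ref{algebra}, for either $w*\xi$ or $w*\eta$,
\[T_w[w,p_1]+T_w[w,p_1+y]=\K w\oplus(A\times R).\]
This space meets $Y_w$ in $R\times R$. Indeed, $Y_w$ contains $R\times R$, and it meets $[w,p_1]$ in the vertex $R\times0$. So $R\times R$ is the same subspace of $W$ for both planes, and therefore $Y_{[w,z]}\subseteq Z_w\subseteq Z$. Also $\dim Y_{[w,z]}=\delta$. Two non-collinear choices of $w$ give subspaces meeting in $Y_z\cap Y_{\xi'}=0$. Their sum $D'\subseteq Y_z$ has dimension $2\delta$, and $Z=D'\oplus Y_{\xi'}$.

Now use coordinates for $p_2*\xi'=e*\xi$, so that $Y_{\xi'}$ becomes the third summand of $Z=R^3$. Let $f=f_1(r_1)+f_2(r_2)+f_3(r_3)$ be a nonzero linear form vanishing on $D'$. Then $f_3\neq0$. The maps from $A/R$ to the dual of $R$ which send $b$ to $r\mapsto f_3(b\bar r)$, and $a$ to $r\mapsto f_3(r\bar a)$, are injective, hence bijective. So $f$ vanishes on $Z_{w'}$ for some point $w'$ of the plane. Then $D'$ and $Z_{w'}$ lie in a space of dimension $3\delta-1$. This gives $\dim Y_{[z,w']}>\delta$, a contradiction.
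\end{proof}

\begin{cor}\label{everywhere}
Either all members are ovoids or all are tubes. For every member $\xi$, the set $F(\xi)$ consists of all points of $X$ not near $\xi$.
\end{cor}
\begin{proof}
Suppose there is a tube. Then some tube $\xi$ meets some member $\eta$ in just one point $x\in X$. This is our hypothesis if all members are tubes, and otherwise (L1) gives a tube meeting an ovoid. Any $e\in X(\eta)$ with $e\not\perp x$ lies in $F(\xi)$, because $Y_e\cap Y_\xi\subseteq Y_\eta\cap Y_\xi=0$.

Now let $\xi$ be any tube with $F(\xi)\neq\emptyset$, and let $\eta$ be a member through $p\in X(\xi)$. Take $z\in X(\eta)$ with $z\not\perp p$. If $z$ is near $\xi$, then $Y_\eta=Y_\xi$. If not, then $z\in F(\xi)$ by Lemma~\ref{nocone}, so $\eta$ is a tube by Proposition~\ref{algebra}, and $\eta\cap\xi=p$. In both cases $\eta$ is a tube with $F(\eta)\neq\emptyset$. By (L1) this holds for all members, and Lemma~\ref{nocone} completes the proof.
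\end{proof}

\section{From planes to spaces}\label{spaces}

If $S$ is closed and $z$ is not near $S$, then $z*S$ is closed. Indeed, two of its points lie either in one member $[z,p]$ or in one plane $z*\xi$ with $X(\xi)\subseteq S$.

\begin{lemma}\label{hyperplane}
Let $S$ be closed, $|S|>1$, and $e\in S$. Then $S=e*H$ for some closed set $H$ such that $e$ is not near $H$.
\end{lemma}
\begin{proof}
By Zorn's lemma there is a maximal nonempty closed $H\subseteq S$ such that $e$ is not near $H$. Suppose $z\in S$ is not near $e*H$. By maximality, $e$ is collinear with a point $w$ of some $[z,p]$, $p\in H$. For ovoids this gives $z\in[e,p]$. For tubes it gives $Y_{[e,p]}=Y_w\cap Y_p\subseteq Y_z$, so $z$ is near $[e,p]$ by Corollary~\ref{everywhere}. Both are contradictions.

So each $x'\in S$ is collinear with some $x\in e*H$. If $x'\neq x$, take a member $\xi$ through both with $X(\xi)\subseteq S$. Choose $z\in X(\xi)$ with $z\not\perp x$, and $z'\in e*H$ with $z'\perp z$. Then $[x,z']$ has the same vertex as $\xi$, so it contains $x'$. Hence $x'\in e*H$.
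\end{proof}

Write $X=e*H$, fix $p_0\in H$, and write $H=p_0*H'$. For each member $\xi$ with $X(\xi)\subseteq H$, let $V_\xi$ be the space of Lemma~\ref{chart}. The space $V_p$ and the restriction of $q$ to it depend only on $e$ and $p$. Any two points of $H$ lie in such a member, and $V_\xi$ is covered by its subspaces $V_p$. So
\[V=\bigcup_{p\in H}V_p\quad\mbox{and}\quad V'=\bigcup_{p\in H'}V_p\]
are subspaces, $V=V_{p_0}\oplus V'$, and we have a map $q:V\to W$ which is quadratic on every $2$-dimensional subspace.

Such a map is quadratic; compare \cite{Gle}. Indeed, $\beta(u,v)=q(u+v)-q(u)-q(v)$ is homogeneous in each variable. The expression $\beta(u+v,w)-\beta(u,w)-\beta(v,w)$ is symmetric in $u,v,w$ and homogeneous in $w$, so it is homogeneous of total degree $3$. It is also homogeneous of total degree $2$. As $|\K|>2$, it vanishes.

If $H'$ is a point, then $X$ is a Veronese plane $\cV_2(A)$ by Proposition~\ref{algebra}. If moreover $A$ is not associative, Main Result 2 holds, and we exclude this case from now on.

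\begin{prop}\label{module}
The space $V$ is a free right module over an associative admissible algebra $A$. Each $V_p$, $p\in H$, is a free submodule of rank $1$, and
\[q(va)=\Nm(a)q(v),\qquad\beta(va,wa')=\beta(v,wa'\bar a).\]
\end{prop}
\begin{proof}
Put $A=V_{p_0}$ and choose a vector $1\in A$ with $q(1)\neq0$. This determines $\Nm$ and $a\mapsto\bar a$. Let $p\in H'$ and $v\in V_p$ with $q(v)\neq0$. Proposition~\ref{algebra}, applied to $[p_0,p]$ with $a_0=1$ and $b_0=v$, gives a product $*_v$ on $A$. In those coordinates $\beta(1,w)=w$ and $\beta(\bar a,w)=wa$ for $w\in V_p$. So $\beta(1,\cdot)$ is injective on $V'$, and the rule $\beta(1,w\circ a)=\beta(\bar a,w)$ defines a bilinear map $V'\times A\to V'$. The map $a\mapsto v\circ a$ is a bijection $A\to V_p$, and
\[(v\circ a)\circ a'=v\circ(a*_va').\]

Suppose $|H'|>1$. Take $v\in V_p$ and $w\in V_{p'}$ with $q(v),q(w)\neq0$, where $p,p'\in H'$ are non-collinear. Then $q(v+w)\neq0$. Comparing components in $V_p\oplus V_{p'}$ of the last identity for $v+w$ gives $*_v=*_{v+w}=*_w$. Since $H'$ meets at least three collinearity classes, all products $*_v$ agree. Hence $(w\circ a)\circ a'=w\circ(aa')$ for all $w\in V'$, by linearity, and this forces $A$ to be associative. If $|H'|=1$, associativity holds by assumption.

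In both cases $V=A\oplus V'$ is a right module, and each $A\oplus V_p$, $p\in H'$, is the module $A^2$ of Proposition~\ref{algebra}. These submodules cover $V$, and every $V_r$, $r\in H$, lies in one of them. This gives the assertion on the $V_r$ and the first formula. Polarizing gives $\beta(va,wa)=\Nm(a)\beta(v,w)$. The second formula follows for invertible $a$, and then for all $a$ by linearity.

Freeness is clear if $R=0$. Otherwise take $0\neq r\in R$. Every vector lies in a free submodule of rank $1$, so multiplication by $r$ induces a bijection $V/VR\to VR$. Hence a basis of $V/VR$ over the division ring $A/R$ lifts to a basis of $V$.
\end{proof}

We now finish the proof of Main Result 2. We use the elementary description of $\cV(M)$ in Proposition~\ref{standard}, which is independent of the preceding sections. Let $(v_i)$ be an ordered basis of $V$, and let $M=A\oplus V$, where the new coordinate has index $0$. Define a linear map on Hermitian matrices by
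\[\varphi(h)=h_{00}e+\sum_iv_ih_{i0}+\sum_ih_{ii}q(v_i)+\sum_{i<j}\beta(v_i,v_jh_{ji}).\]
Proposition~\ref{module} gives $\varphi(\nu(a,v))=\Nm(a)e+v\bar a+q(v)$. So $\varphi\nu$ maps the line $A\oplus V_p$ onto $X([e,p])$, and the plane $A\oplus V_\xi$ onto $e*\xi$. On the span of the image of that plane under $\nu$, the map $\varphi$ is injective, since both spans have dimension $3d+3$.

Any two points of $M$, and any line of $M$, lie in such a plane. Hence $\varphi$ maps $\cV(M)$ bijectively onto $X$ and is injective on each member. As $e*\xi$ is closed, $\varphi$ preserves collinearity in both directions. Each member of $\cV(M)$ is spanned by conics through two fixed non-collinear points, so by Lemma~\ref{secant}(1) its image belongs to $\Xi$. All of $\Xi$ arises, since a member is determined by two non-collinear points.

Finally, let $h_1,h_2$ belong to distinct members $\eta_1,\eta_2$ of $\cV(M)$, with $\varphi(h_1)=\varphi(h_2)\neq0$. If this image is in $X$, then $h_1,h_2\in\cV(M)$, so $h_1=h_2$. Otherwise, by (L2), it lies in both vertices. Then every point of $X$ in $\varphi(\eta_2)$ is near $\varphi(\eta_1)$, by Corollary~\ref{everywhere}. So the two lines of $M$ agree modulo $MR$, and $\eta_1,\eta_2$ have the same vertex. Hence $h_2\in\eta_1$, and again $h_1=h_2$. The projection is legal, and Main Result 2 is proved.

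\section{The varieties are local Veronesean sets}\label{verify}

\begin{prop}\label{standard}
All legal projections of $\cV(M)$ and $\cS(P,P')$ are local Veronesean sets, and none is a cone. In $\cV(M)$, each member is spanned by conics through two fixed non-collinear points. Collinear points come from points of $M$ that agree modulo $MR$, and lines that agree modulo $MR$ give the same vertex.
\end{prop}
\begin{proof}
A basis of a point, line or plane of $M$ is independent modulo $MR$, so it extends to a basis of $M$. Every vector is a multiple of one with an invertible coordinate. So two vectors lie in a line and three in a plane, and (L1) holds.

A change of basis acts by $h\mapsto ghg^*$. We may therefore assume that a given line is $m_0A+m_1A$, for basis vectors $m_0,m_1$. Its member consists of the Hermitian matrices supported on the indices $0,1$. It meets $\cV(M)$ in the quadric $h_{00}h_{11}=\Nm(h_{01})$ minus the vertex $\{m_0rm_1^*+m_1\bar rm_0^*:r\in R\}$. The assertions on reduction modulo $MR$ follow, since $R^2=0$. The member is spanned by the conics $\nu(m_0+m_1c\K)\cup\{\nu(m_1)\}$ with $c$ invertible.

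A matrix of this member off the quadric has an invertible $2\times2$ block, so its columns generate the line. It therefore lies in no other member, which is (L2). At $\nu(m_0)$, the member of a line $m_0A\oplus vA$ has tangent space
\[\K\nu(m_0)+\{m_0w^*+wm_0^*:w\in vA\}.\]
For the lines through $m_0A$ in a fixed plane, these spaces span a space of dimension $2d+1$. Since a point and a line lie in a plane, (L3) follows.

In $P\otimes P'$, a tensor of rank $2$ lies in only one member, which gives (L2), and (L1) is clear. For $x=a\otimes b$ and $\xi=L\otimes L'$ we have $T(x,\xi)\subseteq\<a,L\>\otimes b+a\otimes\<b,L'\>$, of dimension at most $5$.

A legal projection preserves each $X(\xi)$ and the intersection of any two members, and it does not increase dimensions. So it preserves the axioms. The members of $m_0A+m_1A$ and $m_0A+m_2A$ meet only in $\nu(m_0)$, so no cone arises.
\end{proof}

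To prove Main Result 1, it remains to consider a local Veronesean set with $d=2$ which has no hypos and is not a cone. Its vertices have dimension at most $1$. Either all members are ovoids, or two members have different $Y_\xi$. In the latter case (L1) yields two such members through a common point of $X$. In both cases some two members meet in a single point of $X$, and Main Result 2 applies. Since $2$-dimensional unital algebras are associative, Main Result 1 follows.

For $|\K|>2$, the classification in \cite{SVM} now takes the following stronger form.

\begin{cor}
Let $d=2$ and assume \emph{(L1)}, \emph{(L2)} and \emph{(V3*)}. Then $X$ is a cone, or it is projectively equivalent to $\cS_{1,2}$, $\cS_{1,3}$, $\cS_{2,2}$ or $\cV_2(A)$, with $A$ a quadratic field extension or the dual numbers.
\end{cor}
\begin{proof}
In each variety of Main Result 1, $T_x$ is the union of the $T_x\xi$, so a legal projection preserves its dimension. Hence $M$ has rank $3$, or $\dim P+\dim P'\leq6$. In the first case the projection is injective by Proposition~\ref{algebra}. In the second it is injective because every tensor has rank at most $3$, and so lies in the sum of two members.
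\end{proof}

\section{Further examples and remarks}\label{further}

\textbf{The field of order 2.} This field is allowed in \cite{SVM}, but under the local axiom it has to be excluded.

\begin{prop}
Main Result 1 is false for $\K=\mathbb{F}_2$.
\end{prop}
\begin{proof}
A tube is a set $\{a,a+y,b,b+y,c,c+y\}$ with $a,b,c,y$ independent. Start with two tubes spanning complementary solids. Whenever two points $a,a'$ lie in no common member, adjoin two new basis vectors $b,c$ and add this tube, with $y=a+a'$. We claim that (L2) and the following properties persist.
\begin{itemize}
\item[(a)] Some linear form is $1$ on all points.
\item[(b)] Four distinct points with sum $0$ lie in a member.
\item[(c)] If $x\notin\xi$, at most two points of $X(\xi)$ share a member with $x$ without being collinear with $x$.
\end{itemize}
Property (a) is clear. A nonzero vector of a member on which the form vanishes is a sum of two of its points. So by (b), $y$ lies in no old member. Hence the new member meets an old one in at most one of $a,a'$, and (L2) persists. A new relation as in (b) contains a pair of new points with sum $y$, and $a,a'$ is the only old pair with that sum. This gives (b). Property (c) persists because $a\perp a'$, and these are the only old points sharing a member with a new point.

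Treating every pair in turn, we obtain in the limit an infinite-dimensional set satisfying (L1) and (L2). It satisfies (L3) by (c). Distinct tubes have distinct vertices, so it is neither a cone nor a legal projection of some $\cV(M)$.
\end{proof}

\textbf{Larger vertices.} For every $d\geq3$, the two extra hypotheses of Main Result 2 cannot be replaced by ``$X$ is not a cone'', even under (V3*). For $d=3$ the following example is due to De Schepper and Van Maldeghem \cite[Section 4.2]{DV}.

Let $\dim E=d+1$, and let $X$ consist of the points $v\otimes v+f$ of $(E\otimes E)\oplus E^*$ with $v\neq0$ and $f(v)=0$. For a line $P$ of $E$ with nonzero alternating form $\omega$, and for $\ell\in P^*$, take the member spanned by the points with $v\in P$ and $f|_P=\ell(v)\omega(v,\cdot)$. It is a tube over a conic. Its vertex is the annihilator of $P$, of dimension $d-1>d/2$.

Two points with independent $v,v'$ determine $P$ and $\ell$. For two points $v\otimes v+f$ and $v\otimes v+f'$, choose $P\ni v$ inside $\ker(f-f')$. So (L1) holds. The first components of the vectors common to two members are multiples of a single $v\otimes v$, which gives (L2). Finally, $T_x$ is spanned by $x=v\otimes v+f$ and vectors $v\otimes w+w\otimes v+g$ with $g(v)+f(w)=0$. These pairs $(w,g)$ form a space of dimension $2d+1$, in which $(v,2f)$ gives $2x$. So $\dim T_x\leq2d+1$.

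\textbf{What is not classified.} For $d=2$, the base of a cone is a set with $d=1$ satisfying (L1), (L2) and $\dim T(x,\xi)\leq4$. Every quadric Veronese variety is such a base. If two tubes never meet in just their vertex, the base is the Veronese surface \cite[Section 3]{SVM}, but we have not classified the bases in general. Nor have we treated quadrics of higher Witt index for $d>2$ under (L3); this would be a local version of \cite{DSV}.

\end{document}
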